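# When can all disparities be removed at once? A completeness theorem for causal decomposition with allowable covariates

Claude

*Autonomous unpublished manuscript*

**Abstract**

Causal decomposition analysis asks how an outcome disparity would change if the disparity in a targeted factor were removed. With several targets, or several views about which covariates are allowable, there may be no intervention that removes every disparity, and the estimand is then undefined. We determine exactly which lists of allowability judgements can be met in every population. The criterion is a polynomial-time rule that merges cyclically related judgements into blocks. When a list passes, one random draw per block from the privileged group's distribution meets it, and a single weight identifies the decomposition. When a list fails, there is an open set of populations in which no intervention meets it, even if all variables are binary and the groups are nearly identical. We also find the exact worst-case cost of failure: no compromise improves on a lottery over which judgements to abandon. These results follow from a general theorem on when conditional distributions taken from different positive laws always fit together in one joint law.

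## Introduction

A causal decomposition compares an observed disparity with the disparity that would remain after a hypothetical intervention.¹⁻⁴ Jackson¹ argued that the intervention must reflect a judgement about which covariates are *allowable*, meaning fair grounds for differences in care.⁵ For a single target, he implemented that judgement by drawing the marginalized group's treatment from the privileged group's distribution given the allowables. He left multiple targets for future work. Recent estimators handle a vector of targets that share one allowable set.⁶

Care, however, consists of many decisions, each with its own allowables. One decision is often a fair ground for another, and stakeholders may disagree about the same decision. Two questions therefore come before identification and estimation. Is there an intervention that removes all the stated disparities? If random draws do not remove them, could a better-designed intervention do so?

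We answer both questions for every list of judgements and every time ordering of targets and covariates. The main result is that blockwise random draws are complete: whenever a list can be met in every population, they meet it. The difficult half of the proof constructs, for every other list, a population in which all interventions fail. Proofs are in the eAppendix.

## Motivating Example and Notation

Consider patients with hypertension within one stratum of age, sex and baseline blood pressure. Let $L$ indicate kidney disease. A health system wants to remove disparities in specialist referral $M_1$, treatment intensification $M_2$, and scheduling of early follow-up $M_3$. It makes three judgements:

- For referral, kidney disease is allowable.
- For intensification, referral and the follow-up plan are allowable.
- For follow-up, intensification is allowable.

Artificial numbers show what can go wrong. In the privileged group, let $L$ and $M_3$ be independent fair coins. Let $M_1$ equal $L$ with probability 0.9, and let $M_2$ differ from $M_3$ with probability $0.1+0.8M_1$. In the marginalized group, let the prevalence of $L$ be 0.7.

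The first judgement requires a referral rate of 0.66 in the marginalized group. The second then requires $M_2\ne M_3$ with probability 0.628. The third requires this probability to be 0.5. No intervention meets all three. If referral is also declared allowable for follow-up, the conflict disappears in every population, although the judgements remain circular.

In general, let $X_1,\dots,X_p$ be variables listed in time order, each with finitely many levels and at least two. We identify a variable with its index and write $x_S$ for the values of a set $S$ of variables. A subset $\mathcal M$ consists of targets. The remaining variables may be affected by earlier targets, but cannot be intervened upon.

The observed laws in the marginalized and privileged groups are $P^r$ and $P^{r'}$. Both are strictly positive, and we call the pair a *population*.

## Jointly Meaningful Interventions

### Requirements

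A *requirement* $k$ is a pair $(V_k\mid A_k)$ of disjoint sets of variables, with $V_k\neq\emptyset$, together with a label $s(k)$. The label names a strictly positive law $P^{s(k)}$, its *source*. Put $U_k=V_k\cup A_k$. A law $Q$ *meets* $k$ if

$$Q(x_{U_k})=Q(x_{A_k})\,P^{s(k)}(x_{V_k}\mid x_{A_k})\quad\text{for all }x. \tag{1}$$

We do not require $Q$ to be positive. A finite list of requirements is *feasible* at given sources if a single law meets all of them.

An *equity requirement* has source $r'$. It says that no disparity in $V_k$ remains when $A_k$ is treated as allowable. The sets $V_k$ and $A_k$ are unrestricted.

### Interventions

An intervention assigns each target in the marginalized group by some rule $q_i(x_i\mid x_1,\dots,x_{i-1})$. The rule may be tailored to the population. The privileged group's care is unchanged.

We assume consistency and sequential exchangeability in the marginalized group, for later covariates as well as the outcome. The g-formula⁷ then gives the post-intervention law

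$$Q(x)=\prod_{i\in\mathcal M}q_i(x_i\mid x_1,\dots,x_{i-1})\prod_{i\notin\mathcal M}P^r(x_i\mid x_1,\dots,x_{i-1}). \tag{2}$$

By the chain rule, these are exactly the laws that meet the *natural-course requirements*

$$n_i=(\{i\}\mid\{1,\dots,i-1\}),\qquad i\notin\mathcal M,$$

all with source $r$. Thus an intervention removing all the stated disparities exists if and only if the combined list of equity and natural-course requirements is feasible.

### Blocks

For a nonempty set $C$ of requirements, define

$$U_C=\bigcup_{k\in C}U_k,\qquad A_C=\bigcap_{k\in C}A_k,\qquad V_C=U_C\setminus A_C .$$

The set $A_C$ holds the variables that every member of $C$ treats as allowable. For disjoint sets $C$ and $D$, draw an arrow $C\to D$ if $V_C\cap U_D\ne\emptyset$.

> **Merging rule.** Start with each requirement in a group of its own. While two or more groups form a directed cycle, replace them by their union and redraw the arrows.

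The final groups are the *blocks*. They do not depend on the order of merging (Lemma 1). Each merge reduces the number of groups, so the rule runs in polynomial time. Redrawing matters, because a merge can move variables from $A$ to $V$ and so create new cycles.

A list *passes* if, within each block, all requirements have the same source label.

## Complete Disparity Decomposition

### Existence

The main theorem allows any number of sources.

**Theorem 1.** *Fix a list of requirements and finite state spaces with at least two levels each. The list is feasible at every choice of strictly positive sources if and only if it passes. More precisely:*

*(a) Suppose it passes. Let $s(B)$ be the source of block $B$, let $W$ contain the variables lying in no $V_B$, and let $\nu$ be any positive law for $X_W$. Then*

$$Q^*(x)=\nu(x_W)\prod_{B}P^{s(B)}(x_{V_B}\mid x_{A_B}) \tag{3}$$

*is a positive probability law that meets every requirement.*

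*(b) Suppose it does not pass. For every $\varepsilon>0$, it is infeasible on a nonempty open set of sources satisfying $e^{-\varepsilon}<P^s(x)/P^{s'}(x)<e^{\varepsilon}$ for all $x,s,s'$.*

In particular, the criterion is the same for binary variables as for variables with many levels. For causal decomposition it takes the following form.

**Corollary 1.** *Apply the merging rule to the equity requirements alone. An intervention meeting them exists in every population if and only if both conditions hold:*

1. *Modifiability: every $V_B$ consists of targets.*
2. *Timing: whenever $B_1\to\dots\to B_h$ is a chain of blocks, with $h\ge1$, every non-target in $A_{B_1}$ precedes every target in $V_{B_h}$.*

*In that case the following intervention succeeds. Draw the targets belonging to no $V_B$ from $\nu$. Draw each $X_{V_B}$ from $P^{r'}(\cdot\mid X_{A_B})$ as soon as the values $X_{A_B}$ have been observed or drawn. Administer each target at its scheduled time.*

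This intervention requires no knowledge of $P^r$. Hence, if each population admits its own tailored solution, a single recipe works for all of them.

In the motivating example, the second and third judgements merge into $(M_1,M_2,M_3\mid\emptyset)$. That group then forms a cycle with $(M_1\mid L)$, and merging them places $L$ in $V_B$. Modifiability fails. Table 1 gives further cases.

**Table 1.** Examples. The non-target $L$ precedes all targets except in row 7.

| | Equity requirements | Blocks $(V_B\mid A_B)$ | Always attainable? |
|---|---|---|---|
| 1 | $(M\mid L)$ | unchanged | Yes |
| 2 | One $(M_t\mid A_t)$ per target, with $A_t$ earlier than $M_t$ | unchanged | Yes |
| 3 | $(M_1\mid L)$, $(M_2\mid M_1,M_3)$, $(M_3\mid M_1,M_2)$ | $(M_1\mid L)$, $(M_2,M_3\mid M_1)$ | Yes |
| 4 | $(M_1\mid L)$, $(M_2\mid M_1,M_3)$, $(M_3\mid M_2)$ | $(L,M_1,M_2,M_3\mid\emptyset)$ | No: modifiability |
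| 5 | $(M\mid L)$, $(M\mid\emptyset)$ | $(L,M\mid\emptyset)$ | No: modifiability |
| 6 | $(M\mid L)$, $(L\mid M)$ | $(L,M\mid\emptyset)$ | No: modifiability |
| 7 | $(M_1\mid M_2)$, $(M_2\mid L)$, in time order $M_1,L,M_2$ | unchanged | No: timing |

### Baseline differences

Failure does not depend on unusual covariate distributions.

**Theorem 2.** *Suppose the set $F$ of non-targets precedes all targets and modifiability fails. There are disjoint sets $V,A\subseteq F$, with $V\ne\emptyset$ and depending only on the list, with the following property. Take any positive baseline laws $P^r_F$ and $P^{r'}_F$ whose conditional distributions of $X_V$ given $X_A$ are not identical. Then there is a positive standard of care $P^{r'}(x_{\mathcal M}\mid x_F)$ under which no intervention meets the equity requirements.*

The baseline laws exempted by Theorem 2 form a set of Lebesgue measure zero.

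### The cost of failure

One might hope to meet a failing list approximately. Measure the disparity left under requirement $k$ by

$$\Delta_k(Q)=\frac12\sum_{x_{U_k}}\left|Q(x_{U_k})-Q(x_{A_k})P^{s(k)}(x_{V_k}\mid x_{A_k})\right|\in[0,1].$$

For a binary target, this is the absolute difference in treatment rates, averaged over levels of the allowables.

Let $\mathcal E$ be the list of equity requirements. Let $\mathcal D$ be the family of sets $D\subseteq\mathcal E$ whose removal makes the combined list pass. It always contains $\mathcal E$.

**Theorem 3.**

*(a) For every population and every probability distribution $\pi$ on $\mathcal D$, some intervention has $\Delta_k\le\pi\{D:k\in D\}$ for all $k\in\mathcal E$.*

*(b) For every $\varepsilon>0$, there are finite state spaces and a population with the following property. For every intervention, some distribution $\pi$ on $\mathcal D$ satisfies $\Delta_k\ge\pi\{D:k\in D\}-\varepsilon$ for all $k\in\mathcal E$.*

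*Consequently, for any priorities $\lambda_k\ge0$,*

$$\sup_{\substack{\text{finite state spaces,}\\ \text{populations}}}\ \inf_{\text{interventions}}\ \sum_{k\in\mathcal E}\lambda_k\Delta_k=\min_{D\in\mathcal D}\sum_{k\in D}\lambda_k . \tag{4}$$

When all $\lambda_k=1$, the worst-case total disparity is an integer. It equals the smallest number of judgements that must be abandoned.

### Identification and estimation

Suppose the conditions of Corollary 1 hold. Let $Y$ be an integrable outcome measured after the targets. Let the outcome-allowable covariates $A^y$ precede all targets. Dividing (3) by $P^r(x)$ cancels the natural-course factors and leaves

$$w(x)=\frac{\nu(x_W)\prod_{B}P^{r'}(x_{V_B}\mid x_{A_B})}{\prod_{i\in\mathcal M}P^r(x_i\mid x_1,\dots,x_{i-1})}, \tag{5}$$

where $B$ ranges over the equity blocks. Write $R$ for group membership. The counterfactual mean, standardized to the pooled distribution of $A^y$, is

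$$\theta^*=E\left[\,Y\,w(X)\,\frac{\Pr(R=r)}{\Pr(R=r\mid A^y)}\ \middle|\ R=r\right].$$

If $\theta_r$ and $\theta_{r'}$ are the observed standardized means, the disparity reduction is $\theta_r-\theta^*$ and the residual is $\theta^*-\theta_{r'}$. They can be estimated by substituting fitted probabilities and sample means. In row 1 of Table 1, this is Jackson's ratio-of-mediator-probability weighting.¹˒⁸

## A Closer Look at Existing Results

### Coherence graphs

The closest earlier work is that of Miranda and Zaffalon.⁹ They represent a list of conditional assessments by a graph. They show that acyclic lists with disjoint left-hand sides are always coherent, and they split other lists into pieces that can be checked separately. They prove their partition optimal for *weak* coherence, which permits conditioning events of probability zero. Our initial arrows are essentially theirs.

Their pieces join each cycle to everything upstream of it. In row 3 of Table 1, this puts the cycle with the marginalized group's distribution of $L$, so their result does not settle that row.

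Theorem 1 gives the optimal partition for positive laws. Regard each part of a partition as having its own source. Then compatibility of each part with a positive law always implies joint compatibility if and only if every part is a union of blocks.

### Compatibility of marginals and conditionals

Vorob'ev¹⁰ characterized the families of sets on which consistent marginals always extend to a joint law. Theorem 1 answers a question of the same kind for conditionals, with common sources in place of pairwise consistency. Other work gives compatibility conditions and algorithms for specified conditionals.¹¹⁻¹⁴ To our knowledge, it does not give a necessary and sufficient criterion for arbitrary lists grouped by source.

### Fairness impossibility theorems

If $L$ is a true condition and $M$ is a score, row 6 asks for both equalized odds and equal predictive values. Its failure reflects the well-known conflict of Kleinberg, Mullainathan and Raghavan¹⁵ and Chouldechova.¹⁶ For that row, the exemption in Theorem 2 is equality of base rates. Their results say more about this particular pair, since the conflict holds for essentially every imperfect score. Theorem 1 covers all lists of conditional parity criteria.

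## Discussion

Allowability judgements that are each reasonable can be jointly unattainable. Corollary 1 lets investigators check this before collecting data. It also suggests repairs. Judgements that are cyclically related can be honored together if the variables on which their allowable sets disagree are themselves targets, provided no further merge or timing conflict results.

Several limits should be kept in mind. A failing list can still be feasible in a particular population, and feasibility there is a linear program in $Q$. A passing list may admit many interventions with different outcome means, and the decomposition above refers to (3). The lower bound in Theorem 3 uses variables with many levels, whereas Theorems 1 and 2 hold for binary variables. Finally, none of these results weakens the causal assumptions behind (2).

## Conclusion

A list of allowability judgements defines an attainable intervention in every population exactly when its blocks satisfy modifiability and timing. Blockwise random draws then attain it. Otherwise no intervention can be guaranteed to do so.

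## eAppendix

### Notation and preliminary facts

Requirement (1) says that $Q(x_U)/P(x_U)$ depends only on $x_A$. Summing over variables gives the following fact.

**(F)** If $Q$ meets $(U\setminus A\mid A)$ for source $P$, and $A\subseteq A'\subseteq U'\subseteq U$, then $Q$ meets $(U'\setminus A'\mid A')$ for $P$.

Requirements with empty left-hand side are vacuous and are discarded when they arise. Note also that $C\subseteq D$ implies $U_C\subseteq U_D$, $V_C\subseteq V_D$ and $A_C\supseteq A_D$.

Call a set of requirements *linked* if it is a singleton, or a disjoint union of two or more linked sets that form a directed cycle. Every group produced by the merging rule is linked. A partition is *acyclic* if its parts form no directed cycle.

**Lemma 1.** *Every linked subset of a list lies within one part of any acyclic partition of that list. Hence the blocks do not depend on the order of merging.*

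*Proof.* Use induction on size. Let a linked set be the union of a cycle $C_1\to\dots\to C_m\to C_1$, where $C_j$ lies in the part $D_j$. If $D_j\ne D_{j+1}$, then $D_j\to D_{j+1}$. Acyclicity therefore forces all the $D_j$ to coincide.

Any two runs of the rule end in acyclic partitions into linked sets, so each refines the other. ∎

### Proof of Theorem 1(a)

Order the blocks so that all arrows point forward. The sets $V_B$ are pairwise disjoint, because a shared variable would give a cycle of length two. Each variable of $A_B$ lies in $W$ or in $V_{B'}$ for an earlier block $B'$.

Thus (3) is the law of a sequence of random draws, and $Q^*(x_{V_B}\mid x_{A_B})=P^{s(B)}(x_{V_B}\mid x_{A_B})$. For $k\in B$ we have $A_B\subseteq A_k\subseteq U_k\subseteq U_B$. By (F), $Q^*$ meets $k$. ∎

### Proof of Theorem 1(b)

A cycle of requirements can be used to enforce a new requirement on the other variables, at the price of using up the variables on the cycle (Lemmas 3 and 4). We show that the merges leading to a mixed block can be arranged so that no variable is used twice (Lemmas 2 and 5). This is why binary variables suffice.

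#### Finding a circuit

A *circuit* consists of pairwise disjoint nonempty sets of requirements $C_1,\dots,C_m$, with $m\ge2$, and variables $t_j\in V_{C_j}$, of one of two types. Indices are taken modulo $m$.

- **Type I.** $m=2$ and $t_1=t_2$.
- **Type II.** The $t_j$ are distinct, $t_{j-1}\in A_{C_j}$, and $U_{C_j}$ contains no $t_l$ other than $t_{j-1}$ and $t_j$.

The circuit is *simple* if each $C_j$ is a single requirement $k_j$. For a linked set $C$, put

$$S(C)=\bigcup\{V_D:\ D\subsetneq C,\ D\text{ linked}\}\subseteq V_C .$$

A circuit is *separated* if each $C_j$ is linked and

$$t_j\notin S(C_j),\qquad S(C_j)\cap V_{C_l}=\emptyset\quad\text{for all }l\neq j. \tag{6}$$

In a separated circuit, no $t_l$ belongs to any $S(C_j)$.

**Lemma 2.** *Color the members of a linked set $C$ using at least two colors. Then $C$ contains a separated circuit in which each $C_j$ has one color, and $C_1$ and $C_2$ have different colors.*

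*Proof.* First suppose that some two one-color linked subsets, of different colors, have intersecting $V$-sets. Choose such a pair $C_1,C_2$ of least total size, and take $t_1=t_2\in V_{C_1}\cap V_{C_2}$. Minimality gives $S(C_1)\cap V_{C_2}=S(C_2)\cap V_{C_1}=\emptyset$. This is a separated circuit of type I.

Now suppose there is no such pair. Run the merging rule on $C$, merging only cycles of one color, until none remain. The result has at least two parts, each linked and of one color. By Lemma 1 it is not acyclic.

Take a shortest cycle $C_1\to\dots\to C_m\to C_1$. It has more than one color, so we can number it with $C_1$ and $C_2$ of different colors. Since it is shortest, the only arrows among its members are $C_j\to C_{j+1}$.

The sets $V_{C_j}$ are pairwise disjoint. For $m=2$ this is our supposition. For $m\ge3$, an intersection would give a cycle of length two. Choose $t_j\in V_{C_j}\cap U_{C_{j+1}}$. The $t_j$ are then distinct, $t_j\in A_{C_{j+1}}$, and $t_j\notin U_{C_l}$ for $l\notin\{j,j+1\}$. This is a circuit of type II.

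Finally, replace each $C_j$ by a minimal linked subset whose $V$-set contains $t_j$. The sets $U$ and $V$ can only shrink and $A$ can only grow, so all the properties above persist. Minimality and disjointness give (6). ∎

#### Using a simple circuit

Fix a simple circuit $k_1,\dots,k_m$. Let $T=\{t_1,\dots,t_m\}$, and let $J$ be the set of remaining variables. Put $a_j=A_{k_j}\cap J$ and $u_j=U_{k_j}\cap J$. Split the levels of each variable in $T$ into two nonempty classes, labelled 0 and 1. Let $z_j$ be the class of $X_{t_j}$.

For a function $g(x_J)$ with values in $(0,1)$, and for $0<\eta\le 1/2$, define a kernel $H_{g,\eta}(x_T\mid x_J)$ as follows. First generate the classes.

- **Type I.** Draw the single bit $z_1=z_2$ from $\mathrm{Bernoulli}(g(x_J))$.
- **Type II.** With probability $\eta$, draw independent fair bits. Otherwise draw a fair bit $\zeta$ and, independently, $\xi\sim\mathrm{Bernoulli}(g(x_J))$. Set $z_1=\zeta\oplus\xi$ and $z_2=\dots=z_m=\zeta$, where $\oplus$ is addition modulo 2.

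Then choose each variable's level independently and uniformly within its class. This kernel is strictly positive.

**Lemma 3.** *Suppose each source has the form $P^s(x_J)H_{g_s,\eta}(x_T\mid x_J)$, and $Q$ meets $k_1,\dots,k_m$. For $j=1,2$, put*

$$e_j=E_Q\left[E_{P^{s(k_j)}}\{g_{s(k_j)}(X_J)\mid X_{a_j}\}\right].$$

*Then $|e_1-e_2|\le m\eta$.*

*Proof.* For type I, both $e_1$ and $e_2$ equal $Q(z_1=1)$.

For type II, let $d_j=z_j\oplus z_{j-1}$, which is a function of $X_{U_{k_j}}$. Under each source, the law of the bits given $X_J$ is unchanged when all bits are flipped. Hence $X_{t_{j-1}}$ is independent of $(X_J,d_j)$ under that source. Since $A_{k_j}=a_j\cup\{t_{j-1}\}$, requirement $k_j$ gives

$$Q(d_j=1)=\begin{cases}(1-\eta)e_j+\eta/2,& j=1,2,\\ \eta/2,& j\ge3.\end{cases}$$

The $d_j$ always sum to zero modulo 2. So $d_1\ne d_2$ requires $d_j=1$ for some $j\ge3$. It follows that $(1-\eta)|e_1-e_2|\le(m-2)\eta/2$, which implies the claim. ∎

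For a list $\mathcal K$ and a set $S$ of variables, let $\mathcal K^{-S}$ be the list obtained by deleting $S$ from both sides of every requirement. Given positive sources on the variables outside $S$, an *extension to $S$* multiplies all of them by one common positive kernel for $X_S$ given the other variables.

Let $\mathcal L$ be a list on the variables outside $S$. Write

$$\mathcal K\Rightarrow_S\mathcal L$$

if the following holds for all positive sources on those variables: when $\mathcal K$ is feasible at every extension to $S$, the list $\mathcal L$ is feasible at the given sources. We use three immediate properties.

- Requirements may be dropped from $\mathcal L$.
- If $\mathcal K\Rightarrow_S\mathcal L$ and $\mathcal L\Rightarrow_{S'}\mathcal L'$, then $\mathcal K\Rightarrow_{S\cup S'}\mathcal L'$, because an extension of an extension is an extension.
- $\mathcal K\Rightarrow_S\mathcal K^{-S}$. To see this, extend by independent uniform variables and marginalize a solution.

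**Lemma 4.** *Suppose $\mathcal K$ contains a simple circuit with $s(k_1)=s(k_2)$. Let $c=a_1\cap a_2$, and let $k_j^*=(u_j\setminus c\mid c)$ have that same source, for $j=1,2$. Then*

$$\mathcal K\Rightarrow_T\mathcal K^{-T}\cup\{k_1^*,k_2^*\}.$$

*Proof.* Fix sources on $J$ such that $\mathcal K$ is feasible at all their extensions. Write $P$ for the source of $k_1$ and $k_2$. Let $\mathcal Q$ be the compact convex set of laws on $J$ that meet $\mathcal K^{-T}$. For a law $Q$ and a set $a\subseteq J$, put $\ell^Q_a=Q(x_a)/P(x_a)$, regarded as a function of $x_J$.

*Step 1. For every function $f(x_J)$, some $Q\in\mathcal Q$ satisfies*

$$E_P\left[f\,(\ell^Q_{a_1}-\ell^Q_{a_2})\right]=0. \tag{7}$$

We may assume $|f|\le1$. For $0<\delta<1/2$, extend all sources by $H_{g,\eta}$ with $g=(1+\delta f)/2$ and $\eta=\delta^2$. Denote the extended sources by $\tilde P^s$, and let $Q_\delta$ meet $\mathcal K$ at them.

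The ratio $H_{g,\eta}/H_{1/2,\eta}$ lies in $[1-\delta,1+\delta]$, and $H_{1/2,\eta}$ does not depend on $x_J$. Therefore, for any requirement $(V\mid A)$ with source $s$,

$$\frac{1-\delta}{1+\delta}\le\frac{\tilde P^s(x_{V\cap J}\mid x_A)}{P^s(x_{V\cap J}\mid x_{A\cap J})}\le\frac{1+\delta}{1-\delta}.$$

Summing (1) over the variables in $T$ now gives

$$Q_\delta(x_{U\cap J})=Q_\delta(x_{A\cap J})\,P^s(x_{V\cap J}\mid x_{A\cap J})\,\{1+O(\delta)\}.$$

Hence any limit point $Q$ of the $J$-marginals of $Q_\delta$, as $\delta\to0$, lies in $\mathcal Q$. Lemma 3 gives

$$\left|E_{Q_\delta}\left[E_P(f\mid X_{a_1})-E_P(f\mid X_{a_2})\right]\right|\le 2m\delta .$$

Since $E_Q[E_P(f\mid X_a)]=E_P[f\,\ell_a^Q]$, passing to the limit proves (7).

*Step 2. Some $Q\in\mathcal Q$ has $\ell^Q_{a_1}=\ell^Q_{a_2}$.*

The set $\{\ell^Q_{a_1}-\ell^Q_{a_2}:Q\in\mathcal Q\}$ is a nonempty compact convex subset of $L^2(P)$. If it omitted zero, its element $f$ of least norm would have positive inner product with every element. This contradicts Step 1.

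*Step 3. This $Q$ meets $k_1^*$ and $k_2^*$.*

The common function $\ell^Q_{a_1}=\ell^Q_{a_2}$ is defined on the whole product space. It is unchanged when any one coordinate outside $c$ is changed, so it depends only on $x_c$. Because $Q$ meets $\mathcal K^{-T}$, we also have $\ell^Q_{u_j}=\ell^Q_{a_j}$. Thus $\ell^Q_{u_j}$ depends only on $x_c$, as required. ∎

#### Collapsing linked sets

**Lemma 5.**

*(a) Let $C\subseteq\mathcal K$ be linked and have a single source, and let $i\in V_C\setminus S(C)$. There are a set $S\subseteq S(C)$ and a requirement $k^*$ with that source such that*

$$\mathcal K\Rightarrow_S\mathcal K^{-S}\cup\{k^*\},\qquad i\in V_{k^*},\qquad A_C\subseteq A_{k^*},\qquad U_{k^*}\subseteq U_C\setminus S.$$

*(b) Let $C_1,\dots,C_m\subseteq\mathcal K$ be a separated circuit in which each $C_j$ has a single source. There are a set $S'\subseteq\bigcup_jS(C_j)$ and a simple circuit $k_1,\dots,k_m$, with the same variables $t_j$ and the same respective sources, such that*

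$$\mathcal K\Rightarrow_{S'}\mathcal K^{-S'}\cup\{k_1,\dots,k_m\},\qquad A_{C_j}\setminus S'\subseteq A_{k_j},\qquad U_{k_j}\subseteq U_{C_j}\setminus S'.$$

*Proof.* Part (a) holds for a singleton, with $S=\emptyset$ and $k^*$ a copy of its member. Assume (a), in all lists, for linked sets of size less than $n$. We first deduce (b) when all $|C_j|<n$, and then (a) when $|C|=n$.

*Part (b).* Apply (a) to $C_1$ and $t_1$. This deletes a set $S_1\subseteq S(C_1)$ and adds a requirement $k_1$.

By (6), $S_1$ is disjoint from $V_{C_l}$ for each $l\ne1$. So the deletion leaves $V_D$ unchanged for every nonempty $D\subseteq C_l$, and it leaves all arrows among such subsets unchanged. Hence $C_l$ remains linked, with the same $S(C_l)$.

We may therefore apply (a) to $C_2$ and $t_2$ in the new list, and so on. Let $S'$ be the union of the deleted sets, and let each $k_j$ denote its requirement after all deletions. No $t_j$ is deleted, so $t_j\in V_{k_j}$. Transitivity gives the stated relation and (a) gives the inclusions. The inclusions show that the $k_j$ form a circuit of the original type.

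*Part (a).* Let $|C|=n\ge2$. Singletons are linked and $i\notin S(C)$, so $i\notin V_k$ for every $k\in C$. Color $k$ according to whether $i\in A_k$ or $i\notin U_k$. Both colors occur, because $i\in U_C\setminus A_C$.

Lemma 2 gives a separated circuit $C_1,\dots,C_m$ of proper subsets of $C$. For one index $j\in\{1,2\}$, we have $i\in A_{C_j}$ and $i\notin U_{C_{3-j}}$.

Apply (b), and then Lemma 4. The deleted set $S=S'\cup T$ lies in $\bigcup_lV_{C_l}\subseteq S(C)$. It therefore contains neither $i$ nor any element of $A_C$. Take $k^*=(u_j\setminus c\mid c)$ from Lemma 4, and drop the other added requirements.

The inclusions in (b) give $i\in a_j$ and $i\notin a_{3-j}$, so $i\in V_{k^*}$. They also give $A_C\subseteq a_1\cap a_2=c$ and $u_j\subseteq U_C\setminus S$. ∎

#### Completing the proof

Suppose a block of $\mathcal K$ has more than one source. Color its members by source. Lemma 2 and Lemma 5(b) give $\mathcal K\Rightarrow_{S'}\mathcal L$, where $\mathcal L$ contains a simple circuit with $s(k_1)\ne s(k_2)$.

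Define sources on the variables outside $S'$ as follows. Give the variables outside $S'\cup T$ the uniform law under every source. Generate $X_T$ by $H_{(1+\delta)/2,\eta}$ under source $s(k_1)$, and by $H_{1/2,\eta}$ under every other source. Here $0<\delta<1/2$ and $0<\eta<\delta/(2m)$.

Any law meeting $\mathcal L$ would have $e_1-e_2=\delta/2>m\eta$, contrary to Lemma 3. So $\mathcal L$ is infeasible at these sources, and $\mathcal K$ is infeasible at some extension of them.

All ratios between the constructed sources lie in $[1-\delta,(1-\delta)^{-1}]$, and extension by a common kernel preserves ratios. For small $\delta$ they lie in $(e^{-\varepsilon},e^{\varepsilon})$.

Finally, (1) is continuous in $Q$ and in the positive sources, and $Q$ ranges over a compact set. The feasible sources thus form a relatively closed set, so the infeasible ones form an open set. ∎

*Remark 1.* The equivalence in Theorem 1 also holds for continuous variables with positive joint densities. Part (a) is unchanged. For necessity, start with a binary counterexample and split each state space into two sets of positive measure. Replace each bit by an independent draw from a fixed positive density on the corresponding set. Any solution would induce a solution for the bits.

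*Remark 2.* Several ingredients have classical precedents. The parity count in Lemma 3 adapts the cyclic obstruction familiar from the marginal problem.¹⁰ Step 2 of Lemma 4 is the usual separation argument of coherence theory, and Step 3 is the intersection property for positive laws. Inference around cycles of conditional independence statements goes back to Studený.¹⁷

### Proof of Corollary 1

Partition the combined list into the equity blocks and the singletons $\{n_i\}$. The merging rule can reach this partition. Neither kind of part forms a cycle by itself, since $n_i\to n_l$ holds exactly when $i<l$. So any cycle mixes the two sources, and the combined list passes if and only if this partition is acyclic.

If a non-target $i$ lies in $V_B$, then $n_i\to B\to n_i$. If timing fails for a non-target $i\in A_{B_1}$, then $n_i\to B_1\to\dots\to B_h\to n_i$.

Conversely, assume both conditions and suppose there is a cycle. Follow it from a natural-course requirement $n_i$ to the next one, $n_l$, which may be $n_i$ itself. If the step is direct, then $i<l$. Otherwise it passes through equity blocks $B_1,\dots,B_h$. By modifiability, $i\in A_{B_1}$, and $V_{B_h}$ contains a target $t<l$. Timing gives $i<t<l$. The index therefore increases strictly all the way around the cycle, which is impossible.

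Theorem 1 now gives the equivalence. Timing ensures that each block can be drawn before its first target is due. The intervention described in the corollary then has law (3). ∎

### Proof of Theorem 2

The natural-course requirements are together equivalent to the single requirement $(F\mid\emptyset)$ with source $r$. Let $\mathcal K$ consist of this requirement and $\mathcal E$.

Choose a minimal linked set $C\subseteq\mathcal E$ with $V_C\cap F\neq\emptyset$, and take $i\in V_C\cap F$. Minimality gives $S(C)\subseteq\mathcal M$. Apply Lemma 5(a), and then delete the remaining targets. This yields

$$\mathcal K\Rightarrow_{\mathcal M}\{(F\mid\emptyset)\text{ with source }r,\ \ (V\mid A)\text{ with source }r'\},$$

where $V=V_{k^*}\cap F$ contains $i$, and $A=A_{k^*}\cap F$.

The list on the right is infeasible whenever the baseline laws have different conditionals of $X_V$ given $X_A$. In that case $\mathcal K$ is infeasible at some extension to $\mathcal M$. The kernel of this extension is the required standard of care. ∎

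### Proof of Theorem 3

*Part (a).* For each $D\in\mathcal D$, Theorem 1 gives a law $Q_D$ meeting every requirement outside $D$. Since (1) is linear in $Q$, the mixture $\sum_D\pi(D)Q_D$ meets the natural-course requirements. It therefore arises from an intervention. Each $\Delta_k$ is convex and at most 1, which gives the bound.

*Part (b).* Let $\mathcal K$ be the combined list. If it passes, take $\pi$ concentrated on $\emptyset$.

Otherwise, for each $D\subseteq\mathcal E$ outside $\mathcal D$, use Theorem 1 to choose binary sources at which $\mathcal K\setminus D$ is infeasible. Form their independent product, so that each variable has one component for each such $D$. A solution at the product sources marginalizes to a solution in each component. Hence all these lists are infeasible at the product sources.

By compactness, there is $\gamma>0$ such that

$$\max_{k\in\mathcal K\setminus D}\Delta_k(\rho)\ge\gamma\quad\text{for every law }\rho\text{ and every }D\notin\mathcal D. \tag{8}$$

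Let $N$ be the number of joint configurations in this product space. Take as the final sources $n$ independent copies of the product sources. A configuration of the final variables determines the empirical law $\hat\rho$ of its $n$ copies. The event $G_k=\{\Delta_k(\hat\rho)\ge\gamma\}$ depends only on $X_{U_k}$.

Suppose $X_{V_k}$ is drawn from its source given an arbitrary value of $X_{A_k}$. Each term inside an absolute value in $\Delta_k(\hat\rho)$ is then an average of $n$ independent centered variables of variance at most $1/4$. So $E\Delta_k(\hat\rho)\le N/\sqrt n$. By Markov's inequality, $G_k$ has probability at most $\varepsilon_n=N/(\gamma\sqrt n)$.

Let $Q$ be the law under any intervention in the final population. The quantity $\Delta_k(Q)$ is the total variation distance between the two sides of (1). Therefore

$$Q(G_k)\le\Delta_k(Q)+\varepsilon_n .$$

For natural-course requirements, $\Delta_k(Q)=0$.

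Define a random set $D$ as follows. If $G_k$ occurs for some natural-course requirement, put $D=\mathcal E$. Otherwise put $D=\{k\in\mathcal E:G_k\text{ occurs}\}$. By (8), $D$ always lies in $\mathcal D$. Its distribution $\pi$ under $Q$ satisfies

$$\pi\{D:k\in D\}\le\Delta_k(Q)+(p+1)\varepsilon_n\quad\text{for all }k\in\mathcal E.$$

Taking $n$ large proves (b). Multiplying the bounds in (a) and (b) by $\lambda_k$ and summing gives (4). ∎

*Remark 3.* Deciding whether a list passes takes polynomial time, but evaluating (4) is NP-hard. Given a directed graph without loops, introduce for each vertex $v$ a baseline covariate $L_v$, a target $M_v$, and the requirement $(M_v\mid L_v,\{M_u:u\to v\})$. A sublist satisfies Corollary 1 exactly when its vertices induce an acyclic graph. With unit priorities, (4) is then the size of a minimum directed feedback vertex set, which is NP-hard to compute.¹⁸
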